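\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\mct{\mathcal T}
\def\const{\operatorname{const}}

\title{On polynomially integrable outer billiards\\ and a linear equation for the dual curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Glutsyuk and Shustin that a convex outer billiard with a polynomial integral is an ellipse, and of its non-convex version. The main observation is that the Legendre transform of the curve satisfies a linear differential equation of first order.
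\end{abstract}

\tableofcontents

\section{Introduction, main result and plan of the paper}

\subsection{Introduction and main result}

Fix a smooth closed strictly convex curve $C$ in the plane. Through a point $A$ outside $C$ pass two lines tangent to $C$. Take the right one, as seen from $A$, and reflect $A$ in its point of tangency. The resulting map $\mct$ of the exterior of $C$ is the {\it outer billiard}. It was popularized by J.~Moser \cite{moser}; an introduction can be found in \cite{tab05}.

When $C$ is an ellipse, $\mct$ preserves the quadratic polynomial defining $C$. By analogy with the Birkhoff Conjecture for ordinary billiards, S.~Tabachnikov \cite{tab08} conjectured that no other outer billiard is integrable near its curve. The polynomial case was settled by A.~Glutsyuk and E.~Shustin \cite{gs}. Our aim is a simpler proof of their result.

\begin{definition}
The outer billiard about $C$ is {\it polynomially integrable} if $f\circ\mct=f$ for some non-constant polynomial $f(x,y)$.
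\end{definition}

\begin{theorem}[\cite{gs}]\label{convex}
If the outer billiard about a closed strictly convex curve $C$ of class $C^4$ is polynomially integrable, then $C$ is an ellipse.
\end{theorem}

Invariance of a polynomial makes sense without convexity, and also in the complex domain.

\begin{definition}\label{defint}
Let $C$ be a connected immersed curve in $\rr^2$, or a regular germ of holomorphic curve in $\cc^2$. A non-constant polynomial $f$ is an {\it integral} of $C$ if
$$f(P+v)=f(P-v)\quad\text{for every $P\in C$ and every $v$ tangent to $C$ at $P$.}$$
\end{definition}

In the language of \cite{gs}, a real curve with an integral generates a polynomially integrable multivalued outer billiard. The definition is invariant under affine changes of coordinates. Differentiating at $v=0$ shows that an integral is constant along $C$. We always subtract this constant, so that $f|_C\equiv0$.

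\begin{theorem}[\cite{gs}]\label{nonconvex}
Let $C\subset\rr^2$ be the image of an interval or a circle under a $C^4$ immersion. If $C$ has an integral and is not contained in a line, then it is contained in a non-degenerate conic.
\end{theorem}

Both theorems are deduced in Section \ref{sreal} from their complex counterpart.

\begin{theorem}\label{germ}
A nonlinear regular germ of holomorphic curve $\gamma\subset\cc^2$ that has an integral is contained in a non-degenerate conic.
\end{theorem}

The proof goes as follows. On each tangent line the integral is an even polynomial. We use the vanishing of two of its odd coefficients: the one next to its lowest term, and the one next to its highest term (Section \ref{stwo}). Write the tangent lines as $y=px+q(p)$. The highest terms give a {\it linear} differential equation for $q$, and so an explicit formula for $q$. The lowest terms show that $q''$ has no zeros. Counting the roots of one polynomial in $p$ then leaves only the parabola and the curves $(s^\beta,s^{\beta-1})$, and a comparison of exponents gives $\beta=\frac12$ (Section \ref{scount}).

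In Subsection \ref{sapp}, which is not needed for the theorems above, we show that $C^4$ can be replaced by $C^1$.

\subsection{Historical remarks}

The polynomial version of the Birkhoff Conjecture goes back to S.~Bolotin \cite{bolotin}. It was proved by M.~Bialy, A.~Mironov and Glutsyuk \cite{bm, gl}; see the survey \cite{bmsurvey}. For outer billiards, Bialy \cite{bialy} showed that $C$ is an ellipse if its whole exterior is foliated by non-contractible invariant curves.

Tabachnikov \cite{tab08} proved Theorem \ref{convex} when the complexified curve is non-singular and $df\not\equiv0$ on $C$. He found that a Hessian-type expression in $f$ is constant along the curve. Bialy and Mironov extended this identity to integrals vanishing to any order, see \cite[Section 6]{bm} and \cite[Section 2]{gs}. Our Proposition \ref{low} is their identity written for a graph; we include a direct proof.

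The proof in \cite{gs} starts from that identity and has two further parts. The first shows that every local branch transverse to the line at infinity is quadratic, through Puiseux asymptotics of the intersections of its tangent lines with the branches of $\{f=0\}$. The second bounds the degree of the curve by means of invariants of singular points and the genus and Pl\"ucker formulas. Later Glutsyuk \cite{grat} proved a much more general theorem, on rational integrals of dual billiards, by a longer argument that also rests on the analysis of local branches.

The new ingredient here is the linear equation (\ref{lin}), together with its explicit solution. It makes both of those parts unnecessary; their auxiliary theorems, which have an interest of their own, are neither used nor reproved. Geometrically, (\ref{lin}) says that the point of tangency is the centroid of the zeros of $f$ on the tangent line, that is, it lies on the corresponding Newton diameter of $\{f=0\}$. Sums of roots are used asymptotically, for one branch at a time, in \cite[Subsection 3.3]{gs}; we use the exact global relation. The idea of our last step, to pass to a quasihomogeneous integral of a monomial curve and compute one exponent in two ways, appears in \cite{grat}.

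\section{Restriction of the integral to tangent lines: two differential equations}\label{stwo}

In Sections \ref{stwo} and \ref{scount}, $\gamma$ is a germ as in Theorem \ref{germ}, and $f$ is an integral of degree $n$ vanishing on $\gamma$. By the identity theorem we are free to move the base point along $\gamma$. So in any affine coordinates we may assume that $\gamma$ is a graph $y=\phi(x)$ with $\phi''\neq0$. By Definition \ref{defint}, the polynomial in $t$
$$u(x,t)=f\bigl(x+t,\ \phi(x)+t\phi'(x)\bigr)$$
is even.

\subsection{The lowest terms}

\begin{proposition}[cf.\ \cite{tab08, bm}]\label{low}
There are an integer $m$, $2\le 2m\le n$, and a constant $K\neq0$ such that
\begin{equation}\label{eqlow}
u(x,t)=E(x)\,t^{2m}+O(t^{2m+2}),\qquad E^3=K\,(\phi'')^{2m}.
\end{equation}
\end{proposition}

\begin{proof}
Expand $f=\sum_{j\ge m}g_j(x)(y-\phi(x))^j$ with $g=g_m\not\equiv0$. Here $m\ge1$, since $f$ vanishes on $\gamma$. Taylor's formula gives
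$$\phi(x)+t\phi'(x)-\phi(x+t)=-\frac{\phi''}2\,t^2\Bigl(1+\frac{\phi'''}{3\phi''}\,t+O(t^2)\Bigr),$$
where the derivatives are taken at $x$. Hence
$$u=\Bigl(-\frac{\phi''}2\Bigr)^m t^{2m}\Bigl(g+\Bigl(g'+\frac{m\phi'''}{3\phi''}\,g\Bigr)t+O(t^2)\Bigr).$$
The coefficient of $t^{2m+1}$ vanishes, which means that $g^3(\phi'')^m$ is a constant. This constant is nonzero, as $g\not\equiv0$. Since $E=(-\phi''/2)^m g$, we get (\ref{eqlow}). Finally, $2m\le\deg_tu\le n$.
\end{proof}

\subsection{The highest terms and the Legendre transform}

Let $f_j$ be the homogeneous part of $f$ of degree $j$. After a linear change of coordinates we may assume that $f_n(0,1)=1$. Set
$$a(p)=f_n(1,p)=\prod_{i=1}^N(p-p_i)^{n\beta_i},\qquad b(p)=f_{n-1}(1,p),$$
where the roots $p_i$ are distinct. Then $\deg b<n=\deg a$, and
$$\beta_i>0,\qquad \beta_1+\dots+\beta_N=1.$$

Take the slope $p=\phi'(x)$ as the parameter on $\gamma$, and write the tangent line as $y=px+q(p)$. The graph of $q$ is the curve dual to $\gamma$. Along $\gamma$ we have $q=y-px$ and $dq=-x\,dp$, so
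\begin{equation}\label{leg}
x=-q',\qquad y=q-pq',\qquad \phi''=-1/q''.
\end{equation}

\begin{proposition}\label{high}
The function $q$ satisfies the linear equation
\begin{equation}\label{lin}
n\,a\,q'-a'q=b.
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_yf_n(1,p)=a'$ and, by Euler's identity, $\partial_xf_n(1,p)=na-pa'$. Therefore
$$f(x+t,y+pt)=a\,t^n+\bigl(nax+a'(y-px)+b\bigr)t^{n-1}+\dots$$
Along $\gamma$ this polynomial is even, and $a(p)\not\equiv0$. So $n$ is even and the coefficient of $t^{n-1}$ vanishes. Substitute $x=-q'$ and $y-px=q$.
\end{proof}

\begin{corollary}\label{form}
There are a constant $c$ and a rational function $R$, with $R=O(p)$ as $p\to\infty$, such that
\begin{equation}\label{sol}
q=R+c\,h,\qquad h=a^{1/n}=\prod_{i=1}^N(p-p_i)^{\beta_i}.
\end{equation}
Moreover, we may assume that either $c=0$ or $N\ge2$.
\end{corollary}

\begin{proof}
Since $f(x,\phi(x))=0$, both $p$ and $q$ are algebraic functions of $x$. As $p$ is not constant, $q$ is an algebraic function of $p$. All its branches satisfy (\ref{lin}), by analytic continuation. So does their arithmetic mean $R$, which is a rational function. Then $q-R$ solves the homogeneous equation, whose solutions are the multiples of $h$.

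If $R\sim rp^d$ at infinity with $r\ne0$ and $d\ge2$, then $naR'-a'R\sim n(d-1)rp^{n+d-1}$, contrary to $\deg b<n$. So $R=O(p)$. Finally, if $N=1$, then $h=p-p_1$, and we absorb $ch$ into $R$.
\end{proof}

\section{Counting roots and monomial curves. Proof of Theorem \ref{germ}}\label{scount}

\subsection{Reduction to monomial curves}

Let $q_1,\dots,q_k$ be the branches of the algebraic function $q$. By (\ref{sol}), $q_j=R+c_jh$ with $c_j^n=c^n$. The function
$$\Pi(p)=\frac1{q_1''\cdots q_k''}$$
is symmetric in the branches, hence rational.

\begin{lemma}\label{count}
The function $\Pi$ is a nonzero polynomial of degree at most $3k$, and it has the following roots.

(i) A finite pole of $R$ of order $\nu$ is a root of multiplicity $k(\nu+2)$.

(ii) If $c\neq0$, each $p_i$ that is not a pole of $R$ is a root of multiplicity $k(2-\beta_i)$.
\end{lemma}

\begin{proof}
At a point $p_0$ of type (i), $R''$ has a pole of order $\nu+2$, which dominates $h''=O(|p-p_0|^{-2})$. At a point of type (ii) we have $0<\beta_i<1$, because $N\geq2$. So every $|q_j''|$ grows there as $|p-p_i|^{\beta_i-2}$. This gives the stated multiplicities.

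Let $e(x,y,p)$ be the coefficient of $t^{2m}$ in $f(x+t,y+pt)$, with $m$ as in Proposition \ref{low}. It is a polynomial, of degree at most $2m$ in $p$. By (\ref{eqlow}), (\ref{leg}) and analytic continuation,
\begin{equation}\label{unit}
e(-q_j',\ q_j-pq_j',\ p)^3\,(q_j'')^{2m}=K\neq0\qquad\text{for all } j.
\end{equation}
At a finite point of neither type, all the $q_j$ are holomorphic, and (\ref{unit}) shows that $q_j''\neq0$. Thus $\Pi$ has no finite poles.

At infinity $R$ and $h$ are meromorphic, with at most simple poles. Hence $q_j'$ and $q_j-pq_j'$ are bounded there, and (\ref{unit}) gives $1/q_j''=O(p^3)$. So $\deg\Pi\le3k$.
\end{proof}

\begin{proposition}\label{two}
Either $\gamma$ lies in a parabola, or there are a number $\beta\in(0,1)$ and affine coordinates $X,Y$ in which
\begin{equation}\label{mono}
\gamma:\ s\mapsto(s^\beta,s^{\beta-1}),\qquad f_n=\const\cdot X^{n\beta}\,Y^{n(1-\beta)}.
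\end{equation}
\end{proposition}

\begin{proof}
By a translation of the plane we can add to $q$ any polynomial of degree at most one, without changing $f_n$. Note also that, by (\ref{leg}),
$$y-\lambda x=q-(p-\lambda)q'\qquad\text{on $\gamma$, for every }\lambda\in\cc.$$

{\it Case 1: $c=0$.} Then $q=R$ and $k=1$. Since $R''\not\equiv0$ and $R=O(p)$, the function $R$ has a finite pole $p_0$. By Lemma \ref{count} this pole is simple and is the only finite one. After a translation, $q=r/(p-p_0)$ with $r\ne0$. Then $x=r/(p-p_0)^2$ and $y-p_0x=2r/(p-p_0)$. So $\gamma$ lies in the parabola $(y-p_0x)^2=4rx$.

{\it Case 2: $c\ne0$ and $N\ge2$.} By Lemma \ref{count},
$$3k\ \ge\ \deg\Pi\ \ge\ \sum_{i=1}^Nk(2-\beta_i)\ =\ k(2N-1)\ \geq\ 3k.$$
A finite pole of $R$, at one of the $p_i$ or elsewhere, would make the second inequality strict. Hence $N=2$, and $R$ is a polynomial of degree at most one. After a translation,
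$$q=c\,(p-p_1)^\beta(p-p_2)^{1-\beta},\qquad\beta=\beta_1.$$
Setting $s=(p-p_1)/(p-p_2)$, we find that on $\gamma$
$$y-p_1x=c(1-\beta)(p_1-p_2)\,s^\beta,\qquad y-p_2x=c\beta(p_2-p_1)\,s^{\beta-1}.$$
Take for $X$ and $Y$ suitable multiples of these two linear forms. Since $f_n=(y-p_1x)^{n\beta}(y-p_2x)^{n(1-\beta)}$, we obtain (\ref{mono}).
\end{proof}

\subsection{The exponent of the monomial curve}

\begin{proposition}\label{half}
In (\ref{mono}) one has $\beta=\frac12$.
\end{proposition}

\begin{proof}
Give $X$ the weight $\beta$ and $Y$ the weight $\beta-1$. Write $f=\sum_wF_w$, where $F_w$ collects the monomials of weight $w$. The tangent line to $\gamma$ at the point with parameter $s$ is
$$\tau\mapsto\bigl(s^\beta(1+\beta\tau),\ s^{\beta-1}(1+(\beta-1)\tau)\bigr).$$
On this line $F_w=s^wU_w(\tau)$, where the polynomial $U_w$ does not depend on $s$. The sum $\sum_ws^wU_w(\tau)$ is even in $\tau$ and vanishes at $\tau=0$. The functions $s^w$ are linearly independent, so each $U_w$ has these two properties.

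Now let $w$ be the weight of the monomial $f_n$:
$$w=n\beta^2-n(1-\beta)^2=n(2\beta-1).$$
Then $F_w$ is an integral of degree $n$ that vanishes on $\gamma$. We apply Proposition \ref{low} to $F_w$ in the coordinates $X,Y$; below $m$, $E$ and $\phi$ refer to this application. The increment of $X$ along the tangent line is $t=\beta s^\beta\tau$, and $\phi(X)=X^{1-1/\beta}$. Hence
$$E=\const\cdot s^{w-2m\beta},\qquad\phi''=\const\cdot s^{-\beta-1},$$
with nonzero constants. Comparing the exponents in (\ref{eqlow}) gives $3(w-2m\beta)=-2m(\beta+1)$, that is, $3w=2m(2\beta-1)$. The two expressions for $w$ yield
$$(3n-2m)(2\beta-1)=0.$$
The first factor is positive, since $2m\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{germ}]
By Propositions \ref{two} and \ref{half}, the germ $\gamma$ lies in a parabola or in the hyperbola $XY=1$.
\end{proof}

\section{Real curves. Proofs of Theorems \ref{nonconvex} and \ref{convex}}\label{sreal}

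\subsection{Proof of Theorem \ref{nonconvex}}\label{sglue}

The curve $C$ lies in the set $\{f=0\}$, which is a regular analytic curve outside a finite subset. An immersion is locally injective, so the parameter values mapped to that subset form a locally finite set $D$. These values cut $C$ into analytic arcs. If such an arc is not straight, then $f$ is an integral of its complexification, by analytic continuation. By Theorem \ref{germ}, the arc then lies in a non-degenerate conic. This conic is real, since it contains a real arc.

At a point of $D$ the two adjacent arcs have the same $4$-jet. So the lines or conics carrying them either coincide or meet with multiplicity at least $5$. B\'ezout's theorem excludes the second possibility. Thus all the arcs lie in one line or in one conic, and the line is excluded by hypothesis. \qed

\subsection{Proof of Theorem \ref{convex}}\label{sconv}

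If $v\neq0$ is tangent to $C$ at $P$, then the points $P\pm v$ lie outside $C$, and $\mct$ takes one of them to the other. So a non-constant $\mct$-invariant polynomial is an integral of $C$. By Theorem \ref{nonconvex}, the simple closed curve $C$ lies in a non-degenerate conic. Hence it is an ellipse. \qed

\subsection{Appendix: curves of class $C^1$}\label{sapp}

\begin{theorem}
Theorems \ref{convex} and \ref{nonconvex} hold with $C^1$ in place of $C^4$. Moreover, if $Q$ is a quadratic polynomial defining the conic, then every integral is a polynomial in $Q$.
\end{theorem}

\begin{proof}
The first paragraph of Subsection \ref{sglue} and Subsection \ref{sconv} use only that $C$ is of class $C^1$. If all the arcs were straight, the tangent direction would be continuous and locally constant outside $D$, hence constant, and $C$ would lie in a line. So some arc lies in a non-degenerate conic $\{Q=0\}$. By analytic continuation, any integral $f$ of $C$ is even on all tangent lines of the complexified conic.

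In suitable complex affine coordinates, and up to a constant factor, $Q=x^2-y$ or $Q=1-xy$. The tangent lines are, respectively,
$$t\mapsto(s+t,\ s^2+2st)\qquad\text{and}\qquad t\mapsto\bigl(s(1+t),\ (1-t)/s\bigr),$$
and $Q=t^2$ on them. Eliminating $y$, write $f=G(x,Q)$, where $G$ is a polynomial in $Q$ and a Laurent polynomial in $x$. Evenness in $t$ says that $G(\cdot,t^2)$ is invariant under $x\mapsto x+2t$, respectively $x\mapsto\frac{1+t}{1-t}\,x$. For $0<t<1$ these maps have infinite orbits, so $G(\cdot,t^2)$ is constant. Hence $G$ does not depend on $x$, and $f$ is a non-constant polynomial in $Q$.

Since $f$ vanishes on $C$, the polynomial $Q$ takes finitely many values on $C$. The curve $C$ is connected and $Q$ vanishes on one of its arcs, so $Q|_C\equiv0$.
\end{proof}

\end{document}
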